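\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\mathbb{E}^{2\mathrm{bin}}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sL}{\mathscr{L}}

\title{A short proof, with a correction, of the Bergelson--Reilly--Richter
theorem on weighted averages of arithmetic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\vartheta$ be an arithmetic function, such as the number of prime factors
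$\Omega$, whose distribution on $\{1,\dots,N\}$ is close in total variation to a
Gaussian with mean and variance $L(N)$. The main theorem of a recent paper of
Bergelson, Reilly and Richter consists of three asymptotic formulas for weighted
averages of $f(\vartheta(n))$, uniform over bounded $f$. We give a short,
self-contained treatment based on the ratio of consecutive binomial
coefficients, a telescoping identity for a random walk, and summation by parts.
The first two formulas are proved exactly as stated. The third is false as
printed, for two independent reasons. We prove it in a corrected form, which
includes the case used in their applications, under a growth condition on the
weight that we show to be necessary.
\end{abstract}

\section{Introduction}

For a sequence $a$ on $\N=\{1,2,\dots\}$, put $\Delta a(1)=a(1)$ and
$\Delta a(n)=a(n)-a(n-1)$ for $n\ge2$. We work in the setting of \cite{BRR26}.

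\begin{definition}
A function $W\colon\N\to[0,\infty)$ belongs to $\sW$ if it tends to infinity and
is non-decreasing from some point on. The associated averages are
\[
\E^W_{n\le N}a(n)=\frac1{W(N)}\sum_{n=1}^N\Delta W(n)\,a(n),
\]
and the superscript is omitted when $W(N)=N$. The class $\sW^*$ consists of
those $W\in\sW$ for which
\[
\lambda=\lim_{n\to\infty}\frac{n\,\Delta^2W(n)}{\Delta W(n)}
\]
exists in $[-\infty,\infty]$; in particular $\Delta W(n)>0$ for large $n$.
The class $\sL$ consists of those $L\colon\N\to\N$ in $\sW$ with
$\Delta L(n)\in\{0,1\}$ for large $n$.
\end{definition}

For $m\in\N$ and $k\in\Z$ let
\[
b_m(k)=\frac1{2^{m+1}}\binom m{\lfloor k/2\rfloor},
\qquad
g_m(k)=\frac1{\sqrt{2\pi m}}\,e^{-(k-m)^2/(2m)}.
\]
Thus $b_m$ is a probability distribution on $\{0,\dots,2m+1\}$. It defines the
\emph{parity-neutral binomial mean}\footnote{The two expressions given for this
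mean in \cite{BRR26} omit the term $k=1$ and the term $k=2m+1$, respectively.
Each of these terms is at most $2^{-m-1}\|f\|_\infty$ in modulus, so the choice
has no effect on the asymptotic formulas.}
\[
\Eb_{k\le m}f(k)=\sum_{k\ge1}b_m(k)f(k).
\]
The functions $\vartheta\colon\N\to\N$ under study are those satisfying, for some
$L\in\sL$, the \emph{Gaussian condition}
\begin{equation}\label{eq:gauss}
\lim_{N\to\infty}\sum_{k\in\N}\big|\pi_N(k)-g_{L(N)}(k)\big|=0,
\quad\text{where}\quad
\pi_N(k)=\frac{|\{n\le N:\vartheta(n)=k\}|}N.
\end{equation}
The basic example is $\Omega(n)$, the number of prime factors of $n$ with
multiplicity, with $L(N)=\lfloor\log\log N\rfloor$; see
\cite[Theorem~II]{Erd48} and \cite[Lemma~3.4]{Loy23}. Finitely many values of
$L$ or of a weight never matter, and we tacitly redefine expressions such as
$\log\log N$ for small $N$.

Theorem~1.2 of \cite{BRR26} has three parts. The first two appear unchanged in
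Theorem~\ref{thm:main} below. The third asserts that if $W\in\sW^*$,
$\log W(N)=o(N)$ and $\log W(L(N))=o(\log N)$, then
\begin{equation}\label{eq:printed}
\E^{W\circ L}_{n\le N}f(\vartheta(n))=\E^W_{n\le L(N)}f(n)+o(1)
\end{equation}
uniformly for $\|f\|_\infty\le1$. This assertion is false
(Theorem~\ref{thm:sharp}), so it has to be amended before it can be proved.
First, $W\circ L$ is a step function, and the left side of \eqref{eq:printed}
sees $\vartheta$ only at the jumps of $L$, where \eqref{eq:gauss} gives no
information. Second, $\vartheta$ fluctuates on the scale $\sqrt{L(N)}$, so $W$
must vary slowly on that scale.

To deal with the first point, say that $V\in\sW$ \emph{interpolates}
$W\circ L$ if
\[
W(L(n))\le V(n)\le W(L(n)+1)\qquad\text{for all large }n.
\]
One such $V$ is $W\circ L$ itself. Another is $W\circ\ell$, when
$L=\lfloor\ell\rfloor$ and $W,\ell$ are increasing functions of a real variable.
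We can now state the theorem.

\begin{theorem}\label{thm:main}
Suppose that $W\in\sW^*$, $L\in\sL$, and that $\vartheta$ satisfies
\eqref{eq:gauss}. The following formulas hold as $N\to\infty$, uniformly for
$f\colon\N\to\C$ with $\|f\|_\infty\le1$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:one}
\E_{n\le N}f(\vartheta(n))=\Eb_{k\le L(N)}f(k)+o(1).
\end{equation}
\item If $\log W(N)=o(\log N)$, then
\begin{equation}\label{eq:two}
\E^W_{n\le N}f(\vartheta(n))=\E^W_{n\le N}\,\Eb_{k\le L(n)}f(k)+o(1).
\end{equation}
\item If $V$ interpolates $W\circ L$ and
\begin{equation}\label{eq:growth}
\lim_{N\to\infty}\frac{\sqrt N\,\Delta W(N)}{W(N)}=0,
\end{equation}
then
\begin{equation}\label{eq:threeA}
\E^V_{n\le N}\,\E_{k\le n}f(\vartheta(k))=\E^W_{n\le L(N)}f(n)+o(1).
\end{equation}
If in addition $V\in\sW^*$ and $\log V(N)=o(\log N)$, then
\begin{equation}\label{eq:threeB}
\E^V_{n\le N}f(\vartheta(n))=\E^W_{n\le L(N)}f(n)+o(1).
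\end{equation}
\end{enumerate}
\end{theorem}

So \eqref{eq:printed} can be repaired either by keeping the step weight and
inserting a Ces\`aro mean, or by smoothing the weight. Condition
\eqref{eq:growth} is automatic when $\lambda<\infty$ (Lemma~\ref{lem:index}),
and for $W(N)=\exp(N^c)$ with $c>0$ it says that $c<1/2$. It implies
$V\sim W\circ L$, so the hypothesis $\log V(N)=o(\log N)$ is the one imposed on
$W\circ L$ in \cite{BRR26}.

Taking $W(N)=N$ gives the case of part~3 to which the applications in
\cite{BRR26} appeal.

\begin{corollary}
Let $V\in\sW^*$ satisfy $\log V(N)=o(\log N)$, and suppose that $\vartheta$
satisfies \eqref{eq:gauss} with $L=\lfloor V\rfloor\in\sL$. Then, uniformly for
$\|f\|_\infty\le1$,
\[
\E^V_{n\le N}f(\vartheta(n))=\E_{n\le L(N)}f(n)+o(1).
\]
In particular,
$\E^{\log\log}_{n\le N}f(\Omega(n))=\E_{n\le\lfloor\log\log N\rfloor}f(n)+o(1)$.
\end{corollary}

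The next theorem shows that neither amendment to part~3 can be dropped.

\begin{theorem}\label{thm:sharp}
Suppose that $W\in\sW^*$, $L\in\sL$, and that $\vartheta$ satisfies
\eqref{eq:gauss}.
\begin{enumerate}
\item One can change $\vartheta$ on a set of density zero, thereby preserving
\eqref{eq:gauss}, so that for $f=1_{\{1\}}$ the average on the left of
\eqref{eq:printed} tends to $1$ and the average on the right tends to $0$.
\item Let $V$ interpolate $W\circ L$. If \eqref{eq:threeA} holds uniformly for
$\|f\|_\infty\le1$, then $W$ satisfies \eqref{eq:growth}. The same is true of
\eqref{eq:threeB} when $V\in\sW^*$ and $\log V(N)=o(\log N)$.
\end{enumerate}
\end{theorem}

For instance, $\vartheta=\Omega$, $L(N)=\lfloor\log\log N\rfloor$ and
$W(N)=e^{\sqrt N}$ meet all the hypotheses attached to \eqref{eq:printed}, yet
the formula fails even with the smooth weight $V(N)=e^{\sqrt{\log\log N}}$.

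\subsection*{Relation to earlier work}

The only earlier treatment of the theorem known to us is that of \cite{BRR26}.
The pointwise ergodic theorem for double-logarithmic averages along $\Omega(n)$,
which preceded it, is due to Loyd and Mondal \cite{LM25}.

For \eqref{eq:one}, the argument in \cite{BRR26} passes through four systems of
weights and quotes an asymptotic formula for binomial coefficients. We compare
$b_m$ with $g_m$ directly, by the classical method of consecutive ratios
(see \cite[Chapter~VII]{Fel68}), and need no form of Stirling's formula.
For \eqref{eq:two} we follow the same route as \cite{BRR26}, through a lemma of
Boshernitzan \cite{Bos87}. That lemma is proved by summation by parts in
\cite[Lemma~3.4]{BRR26} and \cite[Lemma~2.1]{Rei26}, and our proof is a shorter
arrangement of the same idea.

The main simplification concerns part~3. The argument in \cite{BRR26} uses the
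commutation of Ces\`aro and binomial means, a central limit argument following
Gajser \cite{Gaj16}, and two further applications of Boshernitzan's lemma. We
replace these steps by the inequality
\[
\bigg|\sum_{m=1}^M\Big(\Eb_{k\le m}f(k)-f(m)\Big)\bigg|\le2\sqrt M\,\|f\|_\infty
\]
and one summation by parts. The identity behind the inequality is a
probabilistic form of Euler's series transformation
\cite[Chapter~VIII]{Har49}. The threshold $e^{\sqrt N}$ is also familiar from
summability theory; see \cite{BT86}. Our route avoids the two unjustified steps
in the proof of \cite[Theorem~4.1]{BRR26}: part~2 is applied there to
$W\circ L$, which is not in $\sW^*$, and Boshernitzan's lemma is applied to $W$
without its hypothesis $\log W(N)=o(\log N)$.

\subsection*{Structure of the paper}

Sections~\ref{sec:one}, \ref{sec:two} and~\ref{sec:three} prove the three parts
of Theorem~\ref{thm:main} in order. Section~\ref{sec:sharp} proves
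Theorem~\ref{thm:sharp} and is not needed for Theorem~\ref{thm:main}. No result
of \cite{BRR26} is used.

Throughout, $\|f\|_\infty\le1$, all error terms are uniform in $f$, and we write
\[
w=\Delta W,\qquad B(m)=\Eb_{k\le m}f(k).
\]
Note that $|B(m)|\le1$.

\section{Proof of formula \texorpdfstring{\eqref{eq:one}}{(1.3)}}\label{sec:one}

Let $S_m$ be the position after $m$ steps of a random walk that starts at $0$
and whose independent steps equal $0$ or $2$, each with probability $1/2$. Then
$S_m$ has mean $m$ and variance $m$, and
\begin{equation}\label{eq:walk}
b_m(k)=\tfrac12\,\mathbf P(S_m=k)+\tfrac12\,\mathbf P(S_m+1=k).
\end{equation}
The idea is that $b_m/g_m$ is almost constant on an interval carrying almost all
the mass of both functions, which forces the constant to be close to $1$.

\begin{lemma}\label{lem:local}
We have $\sum_{k\in\Z}|b_m(k)-g_m(k)|\to0$ as $m\to\infty$.
\end{lemma}

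\begin{proof}
Let $I=\{k\in\Z:|k-m|\le m^{3/5}\}$. Each of $b_m$ and $g_m$ has sum $1+o(1)$
over $I$ and sum $o(1)$ over $\Z\setminus I$. For $b_m$ this follows from
\eqref{eq:walk} and Chebyshev's inequality. For $g_m$, which is monotone on
either side of $m$, these sums differ from the corresponding Gaussian integrals
by $O(g_m(m))=O(m^{-1/2})$.

For $k\in I$ put $j=\lfloor k/2\rfloor$ and $x=(k-m)/m$, so that
$|x|\le m^{-2/5}$. Then
\begin{align*}
\log\frac{b_m(k+2)}{b_m(k)}&=\log\frac{m-j}{j+1}
=\log\frac{1-x+O(1/m)}{1+x+O(1/m)}=-2x+O(m^{-4/5}),\\
\log\frac{g_m(k+2)}{g_m(k)}&=-2x-\frac2m.
\end{align*}
Hence $r=\log(b_m/g_m)$ satisfies $r(k+2)-r(k)=O(m^{-4/5})$ on $I$. Also
$r(m+1)-r(m)=1/(2m)$, because $b_m(m+1)=b_m(m)$. Every $k\in I$ is reached from
$m$ or $m+1$ in at most $m^{3/5}$ steps of length $2$, so
$r(k)=r(m)+O(m^{-1/5})$. In other words,
\[
b_m(k)=e^{r(m)}\big(1+o(1)\big)\,g_m(k)\qquad\text{uniformly for }k\in I.
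\]
Summing over $I$ gives $e^{r(m)}\to1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:one}]
Since $\E_{n\le N}f(\vartheta(n))=\sum_{k\in\N}\pi_N(k)f(k)$, the two averages
in \eqref{eq:one} differ by at most $\sum_{k\in\N}|\pi_N(k)-b_{L(N)}(k)|$. This
tends to $0$ by \eqref{eq:gauss} and Lemma~\ref{lem:local}.
\end{proof}

\section{Proof of formula \texorpdfstring{\eqref{eq:two}}{(1.4)}}\label{sec:two}

We obtain \eqref{eq:two} by averaging \eqref{eq:one}. Two standard tools are
used here and in the next section. The first is summation by parts, in the form
\begin{equation}\label{eq:abel}
\bigg|\sum_{n=1}^Nx(n)\,\Delta y(n)\bigg|
\le|x(N)\,y(N)|+\sum_{n=2}^N|\Delta x(n)|\,|y(n-1)|.
\end{equation}
The second is the Stolz--Ces\`aro theorem: if $W\in\sW$ and a real sequence
$a(n)$ tends to $c\in[-\infty,\infty]$, then $\E^W_{n\le N}a(n)\to c$. In
particular, terms that are uniformly $o(w(n))$ have partial sums that are
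uniformly $o(W(N))$.

\begin{lemma}\label{lem:index}
Let $W\in\sW^*$ and $u(n)=(n-1)w(n)$. Then $\Delta u(n)/w(n)$ and $u(n)/W(n)$
both tend to $1+\lambda$. In particular, $\lambda\ge-1$.
\end{lemma}

\begin{proof}
The first limit follows from $\Delta u(n)=w(n)+(n-2)\Delta w(n)$, and the second
follows from the first by Stolz--Ces\`aro. Finally, $u(n)\ge0$ for large $n$.
\end{proof}

\begin{lemma}[Boshernitzan]\label{lem:bosh}
If $W\in\sW^*$ and $\log W(N)=o(\log N)$, then, uniformly for
$\|a\|_\infty\le1$,
\[
\E^W_{n\le N}a(n)=\E^W_{n\le N}\,\E_{k\le n}a(k)+o(1).
\]
\end{lemma}

\begin{proof}
If $\lambda>-1$, then Lemma~\ref{lem:index} gives $c>0$ with
$\Delta\log W(n)\ge w(n)/W(n)\ge c/n$ for large $n$, contradicting
$\log W(N)=o(\log N)$. So $\lambda=-1$, and therefore $\Delta u=o(w)$ and
$u=o(W)$. The means $A(n)=\E_{k\le n}a(k)$ satisfy $|A(n)|\le1$ and
$a(n)-A(n)=(n-1)\Delta A(n)$. By \eqref{eq:abel},
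\[
\bigg|\sum_{n=1}^Nw(n)\big(a(n)-A(n)\big)\bigg|
=\bigg|\sum_{n=1}^Nu(n)\Delta A(n)\bigg|
\le|u(N)|+\sum_{n=2}^N|\Delta u(n)|,
\]
and the right side is $o(W(N))$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:two}]
Apply Lemma~\ref{lem:bosh} to $a=f\circ\vartheta$ and use \eqref{eq:one} for the
inner mean. The resulting errors average to $o(1)$ by Stolz--Ces\`aro.
\end{proof}

\section{Proof of formulas \texorpdfstring{\eqref{eq:threeA} and
\eqref{eq:threeB}}{(1.6) and (1.7)}}\label{sec:three}

The key observation is that $B(m)$ is the expected increment of a Lipschitz
function along the walk $S_m$, so that its partial sums telescope.

\begin{lemma}\label{lem:telescope}
For every $M\in\N$ we have
$\big|\sum_{m=1}^M\big(B(m)-f(m)\big)\big|\le2\sqrt M$.
\end{lemma}

\begin{proof}
Put $f(0)=0$ and $F(x)=\sum_{0\le k<x}f(k)$ for integers $x\ge0$, so that
$|F(x)-F(y)|\le|x-y|$. Write $\mathbf E$ for expectation. Conditioning on the
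last step of the walk and using \eqref{eq:walk},
\[
\mathbf E\big[F(S_{m+1})-F(S_m)\big]
=\tfrac12\,\mathbf E\big[f(S_m)+f(S_m+1)\big]=B(m).
\]
Sum this over $1\le m\le M$. As $\mathbf E[F(S_1)]=f(1)/2$, we get
\[
\sum_{m=1}^M\big(B(m)-f(m)\big)
=\mathbf E\big[F(S_{M+1})-F(M+1)\big]-\tfrac12f(1).
\]
Since $S_{M+1}$ has mean and variance $M+1$, the modulus of the right side is at
most $\mathbf E|S_{M+1}-(M+1)|+\frac12\le\sqrt{M+1}+\frac12\le2\sqrt M$.
\end{proof}

\begin{corollary}\label{cor:remove}
If $W\in\sW^*$ satisfies \eqref{eq:growth}, then
$\E^W_{m\le M}B(m)=\E^W_{m\le M}f(m)+o(1)$ as $M\to\infty$.
\end{corollary}

\begin{proof}
By \eqref{eq:abel} and Lemma~\ref{lem:telescope}, for large $M$,
\[
\bigg|\sum_{m=1}^Mw(m)\big(B(m)-f(m)\big)\bigg|
\le2\sqrt M\,w(M)+2\sum_{m=2}^M\sqrt m\,|\Delta w(m)|.
\]
The first term is $o(W(M))$ by \eqref{eq:growth}. If $\lambda$ is finite, then
$\sqrt m\,|\Delta w(m)|=o(w(m))$, so the last sum is $o(W(M))$. Otherwise
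$\lambda=+\infty$ by Lemma~\ref{lem:index}. Then $\Delta w(m)>0$ for large $m$,
so the last sum is at most $\sqrt M\,w(M)+O(1)=o(W(M))$.
\end{proof}

It remains to make the substitution $m=L(n)$. There is an $m_0$ such that for
each $m\ge m_0$ exactly one integer $n_m$ satisfies $L(n_m-1)=m-1$ and
$L(n_m)=m$. At all other large $n$ we have $L(n)=L(n-1)$. Hence, for
$\|a\|_\infty\le1$,
\begin{equation}\label{eq:jumps}
\sum_{n=1}^N\Delta(W\circ L)(n)\,a(n)=\sum_{m=m_0}^{L(N)}w(m)\,a(n_m)+O(1).
\end{equation}

\begin{proposition}\label{prop:subst}
Under the hypotheses of \eqref{eq:threeA},
\[
\E^V_{n\le N}B(L(n))=\E^W_{m\le L(N)}B(m)+o(1).
\]
\end{proposition}

\begin{proof}
Put $M=L(N)$, $h=B\circ L$ and $R=V-W\circ L$, so that
$0\le R(n)\le w(L(n)+1)$ for large $n$. By \eqref{eq:growth} we have
$w(M+1)=o(W(M))$, and hence $V(N)\sim W(M)$. In view of \eqref{eq:jumps} with
$a=h$, it suffices to show that $\sum_{n\le N}h(n)\Delta R(n)=o(W(M))$.

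The Ces\`aro means of $f\circ\vartheta$ of lengths $n-1$ and $n$ differ by at
most $2/n$, so \eqref{eq:one} gives $\Delta h(n)=o(1)$. Moreover, for large $n$,
$\Delta h(n)$ vanishes unless $n=n_m$ for some $m$, and in that case
$0\le R(n-1)\le w(m)$. Thus \eqref{eq:abel} yields
\[
\bigg|\sum_{n=1}^Nh(n)\Delta R(n)\bigg|
\le w(M+1)+\sum_{m=m_0}^Mw(m)\,|\Delta h(n_m)|+O(1)=o(W(M)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:threeA} and \eqref{eq:threeB}]
Using \eqref{eq:one}, Proposition~\ref{prop:subst} and
Corollary~\ref{cor:remove} in turn,
\begin{align*}
\E^V_{n\le N}\,\E_{k\le n}f(\vartheta(k))
&=\E^V_{n\le N}B(L(n))+o(1)\\
&=\E^W_{m\le L(N)}B(m)+o(1)=\E^W_{m\le L(N)}f(m)+o(1).
\end{align*}
This is \eqref{eq:threeA}. Lemma~\ref{lem:bosh}, applied to the weight $V$,
turns it into \eqref{eq:threeB}. Theorem~\ref{thm:main} is proved.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

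Both parts are proved by testing the formulas on an indicator function. We keep
the notation $n_m$ for the jumps of $L$.

\begin{proof}[Proof of part 1]
By \eqref{eq:gauss} at $N$ and at $2N$, all but $o(N)$ integers $n\le N$ satisfy
both
\[
|\vartheta(n)-L(N)|\le L(N)^{3/5}
\quad\text{and}\quad
|\vartheta(n)-L(2N)|\le L(2N)^{3/5}.
\]
Hence $L(2N)/L(N)\to1$. Since $L$ is eventually non-decreasing, this gives
$L(N)=o(N)$. The set $\{n_m:m\ge m_0\}$ has at most $L(N)$ elements up to $N$
for large $N$, so it has density zero. Redefine $\vartheta$ to be $1$ on this
set. This changes $\pi_N$ by $o(1)$ in $\ell^1$, so \eqref{eq:gauss} still
holds. For $f=1_{\{1\}}$, formula \eqref{eq:jumps} now gives
$\E^{W\circ L}_{n\le N}f(\vartheta(n))\to1$, whereas
$\E^W_{n\le L(N)}f(n)=W(1)/W(L(N))\to0$.
\end{proof}

\begin{example}
Formula \eqref{eq:printed} can fail for $\Omega$ itself, with $W(N)=N$. Choose
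primes $q_m\in[e^{e^m},e^{e^{m+1}})$ and let $L(N)=m$ for $q_m\le N<q_{m+1}$.
Then $\lfloor\log\log N\rfloor-L(N)\in\{0,1\}$ for $N\ge q_1$. Comparing
\eqref{eq:gauss} for $\Omega$ on the two sides of a jump of
$\lfloor\log\log N\rfloor$ shows that $\sum_{k\in\N}|g_{m+1}(k)-g_m(k)|\to0$, so
$\Omega$ also satisfies \eqref{eq:gauss} with this $L$. But $\Omega(q_m)=1$ for
every $m$, so for $f=1_{\{1\}}$ the two averages in \eqref{eq:printed} tend to
$1$ and $0$.
\end{example}

\begin{proof}[Proof of part 2]
By Lemma~\ref{lem:bosh}, the claim about \eqref{eq:threeB} reduces to the claim
about \eqref{eq:threeA}. If $\lambda$ is finite, then \eqref{eq:growth} holds by
Lemma~\ref{lem:index}. So suppose that $\lambda=+\infty$, in which case $w$ is
eventually increasing.

For large $m$ put $M=m+\lfloor\sqrt m\rfloor$, $N=n_M$ and $f=1_{(M,\infty)}$.
The average on the right of \eqref{eq:threeA} is then $0$. The walk is
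non-decreasing, so by \eqref{eq:walk} and the central limit theorem there is an
absolute constant $c>0$ such that
\[
B(j)\ge\mathbf P(S_m>m+\sqrt m)\ge c\qquad\text{for all }j\ge m.
\]
Also $B\ge0$, $V(n_m-1)\le W(m)$ and $V(N)\ge W(M)$. By \eqref{eq:one}, the left
side of \eqref{eq:threeA} is therefore
\[
\E^V_{n\le N}B(L(n))+o(1)
\ge c\,\frac{V(N)-V(n_m-1)}{V(N)}-o(1)
\ge c\Big(1-\frac{W(m)}{W(M)}\Big)-o(1).
\]
If \eqref{eq:threeA} holds uniformly in $f$, it follows that $W(M)/W(m)\to1$.
Since $W(M)-W(m)\ge\lfloor\sqrt m\rfloor\,w(m)$, this gives \eqref{eq:growth}.
\end{proof}

\begin{thebibliography}{BRR26}

\bibitem[BRR26]{BRR26}
V.~Bergelson, M.~Reilly, and F.~K. Richter, Weighted averages of arithmetic
functions and applications to equidistribution and ergodic theory, preprint,
2026, arXiv:2604.07186.

\bibitem[BT86]{BT86}
N.~H. Bingham and G.~Tenenbaum, Riesz and Valiron means and fractional moments,
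\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{99} (1986), 143--149.

\bibitem[Bos87]{Bos87}
M.~Boshernitzan, Uniform distribution, averaging methods and Hardy fields,
unpublished, 1987; cited here through \cite{BRR26} and \cite{Rei26}.

\bibitem[Erd48]{Erd48}
P.~Erd\H{o}s, On the integers having exactly $k$ prime factors,
\emph{Ann. of Math. (2)} \textbf{49} (1948), 53--66.

\bibitem[Fel68]{Fel68}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications},
Vol.~I, third ed., Wiley, New York, 1968.

\bibitem[Gaj16]{Gaj16}
D.~Gajser, On convergence of binomial means, and an application to finite Markov
chains, \emph{Ars Math. Contemp.} \textbf{10} (2016), 393--410.

\bibitem[Har49]{Har49}
G.~H. Hardy, \emph{Divergent Series}, Clarendon Press, Oxford, 1949.

\bibitem[Loy23]{Loy23}
K.~Loyd, A dynamical approach to the asymptotic behavior of the sequence
$\Omega(n)$, \emph{Ergodic Theory Dynam. Systems} \textbf{43} (2023),
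3685--3706.

\bibitem[LM25]{LM25}
K.~Loyd and S.~Mondal, Ergodic averages along sequences of slow growth,
\emph{J. London Math. Soc.} \textbf{111} (2025), e70124.

\bibitem[Rei26]{Rei26}
M.~Reilly, Uniform weighted averages and a conjecture of Bergelson, Moreira, and
Richter, 2026, arXiv:2602.20606.

\end{thebibliography}

\end{document}
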